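# Optimal Shrinkage of Singular Values Among All Estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study recovery of a matrix of fixed rank from Gaussian noise as its dimensions grow proportionally. Gavish and Donoho found the best singular value shrinker for decomposable losses, among shrinkers that discard the noise bulk. For every unitarily invariant norm, decomposable or not, we determine the best asymptotic risk of *any* estimator, at each value of the signal singular values. Discarding the bulk is optimal at every signal if and only if the norm of the $k\times k$ identity diverges with $k$. Hence the Gavish–Donoho shrinkers are optimal among all estimators for each Schatten norm with $1\le p<\infty$. For the operator norm, the best shrinker previously known is strictly suboptimal at every signal, and we give the optimum explicitly. For a square matrix at the detection threshold, the loss drops from $1$ to $1/2+1/\pi$. We also treat Ky Fan norms.

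## 1 Introduction

An unknown $m\times n$ matrix $X$ of low rank is observed through $Y=X+Z/\sqrt n$, where $Z$ has independent standard Gaussian entries. Write $Y=\sum_{i=1}^m y_iv_i\tilde v_i'$ for the singular value decomposition. A scalar function $f$, called a shrinker, defines the estimator

$$\hat X_f=\sum_{i=1}^m f(y_i)\,v_i\tilde v_i' .$$

When the rank is fixed and $m/n\to\beta\le1$, all but finitely many $y_i$ accumulate on the bulk $[\beta_-,\beta_+]$, where $\beta_\pm=1\pm\sqrt\beta$. Shabalin and Nobel [16] and Nadakuditi [13] studied shrinkage for Frobenius loss. Gavish and Donoho [8, Theorem 1] characterized the best shrinker for sum- or max-decomposable losses among *conservative* shrinkers. These are the continuous nonnegative shrinkers that vanish on $[0,\beta_++\varepsilon]$ for some $\varepsilon>0$. They left Ky Fan norms and closed forms for Schatten norms as open problems.

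Leeb [9] corrected their operator norm formula for $\beta\ne1$. He showed that the least operator norm loss obtainable from the outlying singular values is

$$\rho_0(x_1)=\min\Big\{x_1,\ \sqrt{(x_1^2+\beta)/(x_1^2+1)}\Big\},\qquad x_1=\|X\|_{op}. \tag{1}$$

Less is known about wider classes of estimators. For squared error, the Bayes risk of low-rank models is known [10]. In covariance estimation, scalar shrinkage matches the best equivariant rule for Frobenius and Stein losses [6]. For the operator norm, Montanari, Ruan and Yan [12] found the minimax risk in the worst case over signal strength. It equals $1$ in our scaling, and it does not determine the risk at a given strength.

We therefore ask: *what is the best loss of an arbitrary estimator at a given signal strength, and when does discarding the bulk achieve it?*

### An optimal shrinker that keeps the bulk

Take $\beta=1$ and a rank-one signal with $x_1=1$. Every conservative shrinker has asymptotic operator norm loss $1$. But $X-\alpha Y=(1-\alpha)X-\alpha Z/\sqrt n$ is itself a spiked matrix. For $\alpha=1-1/\sqrt2$, Lemma 1 below shows that its norm tends to $2\sqrt2-2\approx0.828$. We will show that

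$$f(y)=\Big(\frac12+\frac1\pi\Big)\frac{y}{2+\sqrt{4-y^2}},\qquad 0\le y\le2,$$

extended as a constant for $y>2$, achieves $1/2+1/\pi\approx0.818$, and that no estimator does better.

The gain arises because the bulk singular vectors are jointly correlated with the signal, although each has vanishing overlap with it. Shrinking the bulk is familiar for signals of extensive rank [17]. Here it improves the leading-order loss at rank one.

## 2 Preliminaries

Let $\Phi$ be a symmetric gauge function on finitely supported sequences, normalized by $\Phi(1,0,\dots)=1$. For a matrix or bounded operator $E$ with singular values (approximation numbers) $\sigma_k(E)$, put

$$\|E\|_\Phi=\sup_k\Phi(\sigma_1(E),\dots,\sigma_k(E)),\qquad \Phi_\infty=\sup_k\Phi(\underbrace{1,\dots,1}_{k}).$$

Then $\|E\|_{op}\le\|E\|_\Phi\le\|E\|_*$, and $\|E\|_\Phi$ is the supremum of the norms of the finite-dimensional compressions of $E$. Schatten norms with $p<\infty$ have $\Phi_\infty=\infty$. The Ky Fan norm $\|E\|_{(k)}=\sum_{i\le k}\sigma_i(E)$ has $\Phi_\infty=k$.

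### 2.1 Asymptotic framework and problem statement

Let $m\le n$ with $m/n\to\beta\in(0,1]$. Fix $\mathbf x=(x_1,\dots,x_r)$ with $x_1\ge\dots\ge x_r>0$; ties are allowed. Let $\mathcal X_n(\mathbf x)$ be the set of matrices $X=\sum_jx_ju_j\tilde u_j'$ with orthonormal $u_j\in\mathbb R^m$ and orthonormal $\tilde u_j\in\mathbb R^n$. This is the model of [8, §2.2], since orthogonally invariant noise with independent entries is Gaussian.

**Definition 1. Optimal estimator.** Let

$$R_n(\Phi|\mathbf x)=\inf_{\hat X}\ \sup_{X\in\mathcal X_n(\mathbf x)}\mathbb E\|X-\hat X(Y)\|_\Phi ,$$

where the infimum is over all measurable estimators, including those that use $\mathbf x$. A sequence of estimators *attains* $\rho$ at $\mathbf x$ if both its worst-case risk on $\mathcal X_n(\mathbf x)$ and, almost surely, its loss have upper limit at most $\rho$. It is *optimal* at $\mathbf x$ if it attains $\lim_nR_n(\Phi|\mathbf x)$.

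### 2.2 Our contribution

1. We evaluate $\lim R_n$ for every $\Phi$ and $\mathbf x$, and identify the norms for which conservative shrinkers always suffice (Theorem 1).
2. We solve the operator norm problem for every rank and aspect ratio (Theorem 2). From the detection threshold upward, a fully data-driven rule is optimal (Theorem 3).
3. We prove that the Schatten shrinkers of [8] are optimal among all estimators, give a parametric formula for them when $\beta=1$, and address Ky Fan norms (Section 6).

## 3 The Asymptotic Picture

For $x>0$ define

$$\lambda=x^2+\beta,\qquad \tilde\lambda=x^2+1,\qquad z=y(x)=\frac{\sqrt{\lambda\tilde\lambda}}{x},\qquad \omega=\Big(x^2-\frac\beta{x^2}\Big)_+ .$$

The function $y(x)$ decreases on $(0,\beta^{1/4}]$ to the value $\beta_+$ and increases afterwards. Let $x(y)$ be the inverse of the increasing branch, with $x(y)=\beta^{1/4}$ for $y\le\beta_+$. Let $r_+$ be the number of $x_j>\beta^{1/4}$. On the bulk define

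$$d\mu=\frac{\sqrt{4\beta-(y^2-1-\beta)^2}}{\pi\beta y}\,dy,\qquad d\nu_x=\frac{\beta z^2}{z^2-y^2}\,d\mu .$$

The Stieltjes transform of the Marchenko–Pastur law [1] gives

$$\int d\nu_x=\beta+\min\{x^2,\beta/x^2\}=\lambda-\omega. \tag{2}$$

**Lemma 1. Location of the data singular values [1, 2, 5].** Almost surely, the empirical law of the $y_i$ tends to $\mu$, $y_j\to y(x_j)$ for $j\le r_+$, $y_{r_++1}\to\beta_+$, and $\liminf y_m\ge\beta_-$. Moreover, $\mathbb P(y_{r+1}>1+\sqrt{m/n}+t)\le e^{-nt^2/2}$.

The bound on $y_m$ follows by restricting $Y$ to the kernel of $X$, where it is pure noise. The last bound uses $y_{r+1}\le\|Z\|_{op}/\sqrt n$.

To bound arbitrary estimators we need the overlaps of individual singular vectors, conditionally on $Y$. Complete the $\tilde v_i$ to an orthonormal basis of $\mathbb R^n$, and set $y_k=0$ for $k>m$. Let $\Pi$ project onto $\ker Y$, and write

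$$a_{ij}=\langle v_i,u_j\rangle,\qquad b_{ij}=\langle\tilde v_i,\tilde u_j\rangle,\qquad h_{ij}=(a_{ij},b_{ij})' .$$

Under the *Haar prior*, the frames $(u_j)$ and $(\tilde u_j)$ are independent and uniformly distributed. Given $Y$, the arrays $a,b$ then have density proportional to $e^{nS}$ with respect to Haar measure, where $S=\sum_{i,l}x_ly_ia_{il}b_{il}$. This conditional law is invariant under:

- (S1) changing the signs of row $i\le m$ of both arrays, or of all rows $k>m$ of $b$;
- (S2) changing the signs of column $j$ of both arrays;
- (S3) exchanging columns $j$ and $l$ of both arrays, if $x_j=x_l$.

**Lemma 2. Posterior overlaps.** Under the Haar prior, put $\Gamma_{ij}=\mathbb E[h_{ij}h_{ij}'\mid Y]$ and

$$K_x(y)=\begin{pmatrix}\lambda&-xy\\-xy&\tilde\lambda\end{pmatrix}.$$

Then $\mathbb E\sum_{i\le m}\|K_{x_j}(y_i)\Gamma_{ij}-I/n\|\to0$ for each $j$.

*Proof.* We integrate by parts on the orthogonal group, as in Schwinger–Dyson arguments [4]. For $k\ne i$, the vector field $L_{ik}=\sum_l(a_{il}\partial_{a_{kl}}-a_{kl}\partial_{a_{il}})$ generates rotations. Hence

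$$\mathbb E[L_{ik}F+nF\,L_{ik}S\mid Y]=0$$

for smooth $F$. Here $L_{ik}S=\sum_lx_l(y_ka_{il}b_{kl}-y_ia_{kl}b_{il})$, an expression that vanishes for $k=i$. Since $\sum_ky_ka_{kj}b_{kl}=u_j'Y\tilde u_l$,

$$\sum_{k\ne i}a_{kj}L_{ik}S=x_j^2a_{ij}-x_jy_ib_{ij}+\epsilon_i,\qquad \epsilon_i=\sum_lx_la_{il}\,\frac{u_j'Z\tilde u_l}{\sqrt n}.$$

Take $F=a_{kj}a_{ij}$, then $F=a_{kj}b_{ij}$, and sum over $k\ne i$. This gives

$$\mathbb E\big[(\tfrac mn+x_j^2)a_{ij}^2-x_jy_ia_{ij}b_{ij}+a_{ij}\epsilon_i\mid Y\big]=\tfrac1n,$$

$$\mathbb E\big[(\tfrac{m-1}n+x_j^2)a_{ij}b_{ij}-x_jy_ib_{ij}^2+b_{ij}\epsilon_i\mid Y\big]=0 .$$

By Cauchy–Schwarz, $\mathbb E\sum_i(|a_{ij}|+|b_{ij}|)|\epsilon_i|\le2rx_1/\sqrt n$. Replacing $m/n$ and $(m-1)/n$ by $\beta$ costs $o(1)$ in total, because $\sum_i\operatorname{tr}\Gamma_{ij}\le2$. This proves the claim for the first row of $K\Gamma$. Rotating the $n$ rows of $b$ instead gives the second row, with $n$ in place of $m$. ∎

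Define the positive semidefinite matrix-valued measure

$$M_x(dy)=\frac1{\lambda\tilde\lambda}\begin{pmatrix}\tilde\lambda&xy\\xy&\lambda\end{pmatrix}(\nu_x+\omega\delta_z)(dy).$$

Its atom has rank one if $x>\beta^{1/4}$ and is absent otherwise. Spectral measures of this kind appear in [3, 14]. We derive the form we need from Lemma 2.

**Lemma 3. Spectral measure of the signal.** Almost surely and in mean,

$$\sum_{i\le m}h_{ij}h_{il}'\,\delta_{y_i}\to\mathbf 1_{j=l}\,M_{x_j}\ \text{ weakly},\qquad \langle\Pi\tilde u_j,\Pi\tilde u_l\rangle\to\mathbf 1_{j=l}\,\frac{1-\beta}{x_j^2+1}.$$

*Proof.* The law of these quantities does not depend on the frames, so we compute means under the Haar prior. They vanish for $j\ne l$ by (S2).

For $j=l$, write $x=x_j$. The mean measures are tight, and by Lemma 2 any limit point $M$ satisfies $K_x(y)M(dy)=\beta I\mu(dy)$. Since $\det K_x(y)=x^2(z^2-y^2)$, we get $M=M_x$ away from $z$. The range of $M(\{z\})$ lies in the one-dimensional kernel of $K_x(z)$. Its size is fixed by (2) and $\sum_ia_{ij}^2=1$. Thus $M=M_x$.

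Let $g$ be bounded and Lipschitz with $g(0)=0$. Each entry of $\sum_ig(y_i)h_{ij}h_{il}'$ is a bilinear form, in fixed unit vectors, of the even or odd extension of $g$ applied to $\begin{pmatrix}0&Y\\Y'&0\end{pmatrix}$. It is therefore $O(n^{-1/2})$-Lipschitz in $Z$ for the Frobenius norm. Gaussian concentration and Borel–Cantelli give almost sure convergence.

No mass accumulates at $0$. For $\beta<1$ this follows from Lemma 1. For $\beta=1$, both diagonal entries of $M_x$ already have mass one on $(0,\infty)$. The last claim follows from $\langle\Pi\tilde u_j,\Pi\tilde u_l\rangle=\mathbf 1_{j=l}-\sum_{i\le m}b_{ij}b_{il}$. ∎

## 4 A Framework for Finding Optimal Estimators

Lemma 3 suggests a limiting version of the error matrix. Let $\mathcal H_x$ be the Hilbert space of $\mathbb R^2$-valued functions with $\|g\|^2=\int g'\,dM_x\,g$. Let $\tilde{\mathcal H}_x$ consist of pairs $(g,\zeta)$, $\zeta\in\mathbb R$, with squared norm $\|g\|^2+(1-\beta)\zeta^2/\tilde\lambda$. In both spaces, vectors of norm zero are identified with $0$.

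With $e_1,e_2$ denoting the constant coordinate functions, $\mathsf u=e_1$ and $\tilde{\mathsf u}=(e_2,1)$ are unit vectors. For a bounded real Borel function $f$, let $D_x(f)(g,\zeta)=fg$, and put

$$E_x(f)=x\,\mathsf u\otimes\tilde{\mathsf u}-D_x(f),\qquad E_{\mathbf x}(f)=\bigoplus_{j=1}^rE_{x_j}(f).$$

Write $\|f\|_\mu$ for the essential supremum of $|f|$ on the bulk. The operator $E_{\mathbf x}(f)$ differs from multiplication on the bulk by rank at most $2r$, and $\mu$ has no atoms. Hence

$$\sigma_k(E_{\mathbf x}(f))\ge\|f\|_\mu\ \text{ for all }k,\quad\text{with equality for }k>2r. \tag{3}$$

Let $c^2=\omega/\lambda$, $\tilde c^2=\omega/\tilde\lambda$, $s^2=1-c^2$ and $\tilde s^2=1-\tilde c^2$, taking nonnegative roots. If $\|f\|_\mu=0$, then $E_x(f)$ reduces to the block studied in [8],

$$\Delta(\eta,x)=\begin{pmatrix}xc\tilde c-\eta&xc\tilde s\\ xs\tilde c&xs\tilde s\end{pmatrix},$$

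with $\eta=f(y(x))$ if $x>\beta^{1/4}$ and $\eta=0$ otherwise. Its singular values satisfy

$$(\sigma_1\pm\sigma_2)^2=\eta^2+x^2-2x\eta c\tilde c\pm2x|\eta|s\tilde s. \tag{4}$$

Its second column has norm $x\tilde s=\rho_0(x)$.

**Theorem 1. Characterization of the optimal risk.**

(a) For every $\Phi$ and $\mathbf x$,

$$\mathcal R_\Phi(\mathbf x):=\lim_{n\to\infty}R_n(\Phi|\mathbf x)=\min_f\|E_{\mathbf x}(f)\|_\Phi ,$$

where the minimum is over bounded real Borel functions. For each $\varepsilon>0$, a bounded continuous shrinker attains $\mathcal R_\Phi(\mathbf x)+\varepsilon$.

(b) If $\Phi_\infty=\infty$, then at every $\mathbf x$ some conservative shrinker is optimal, and

$$\mathcal R_\Phi(\mathbf x)=\min_{\eta_1,\dots,\eta_r\ge0}\Big\|\bigoplus_j\Delta(\eta_j,x_j)\Big\|_\Phi .$$

(c) If $\Phi_\infty<\infty$, then for every $x>0$ and all large $r$, no conservative shrinker is optimal at $\mathbf x=(x,\dots,x)$.

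### 4.1 Discussion

The minimization in (a) is convex, and requires neither decomposability nor the uniqueness and crossing hypotheses of [8]. The minimizer may depend on $\mathbf x$. Sections 6 and 7 show when this dependence can be removed.

The theorem also bounds the almost sure asymptotic loss used in [8]. Replace an estimate by $0$ whenever $\|\hat X\|_\Phi>2\|X\|_\Phi$, a threshold determined by $\mathbf x$. This *truncation* never increases the loss and makes it bounded. So if the loss of a shrinker converges almost surely to a constant, that constant is at least $\mathcal R_\Phi(\mathbf x)$.

### 4.2 Lower bound for arbitrary estimators

**Lemma 4. Every estimator is matched by a scalar function.** For any sequence of estimators there is a bounded Borel $f$ such that, under the Haar prior,

$$\liminf_n\mathbb E\|X-\hat X\|_\Phi\ge\|E_{\mathbf x}(f)\|_\Phi .$$

*Proof.* Pass to a subsequence realizing the lower limit, and truncate. The loss is then bounded, and $d_i=v_i'\hat X\tilde v_i$ satisfies $|d_i|\le C_0$ for a constant $C_0$. Along a further subsequence, we have weak limits

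$$\frac1m\mathbb E\sum_id_i\delta_{y_i}\to f\mu,\qquad \mathbb E\sum_id_i\Gamma_{ij}\delta_{y_i}\to N_j,$$

where $|f|\le C_0$ and $-C_0M_{x_j}\preceq N_j\preceq C_0M_{x_j}$.

The $d_i$ are bounded functions of $Y$, so Lemma 2 gives $K_{x_j}N_j=\beta fI\mu$. Thus $N_j=fM_{x_j}$ away from $y(x_j)$. At that point $M_{x_j}$ has an atom of rank at most one, so the atom of $N_j$ is a scalar multiple of it. By (S3), the multiple is the same for equal signal values. For $j\le r_+$, define $f(y(x_j))$ to be this multiple. Then $N_j=fM_{x_j}$ for every $j$.

For bounded continuous $\mathbb R^2$-valued functions $g=(g_1,\dots,g_r)$ and $\zeta\in\mathbb R^r$, define the random vectors

$$\xi(g)=\sum_{i\le m}\sum_j\big(g_j(y_i)'h_{ij}\big)v_i,\qquad \tilde\xi(g,\zeta)=\sum_{i\le m}\sum_j\big(g_j(y_i)'h_{ij}\big)\tilde v_i+\sum_j\zeta_j\Pi\tilde u_j .$$

Their norms are bounded. By Lemma 3, their inner products converge to those of $\bigoplus_j\mathcal H_{x_j}$ and $\bigoplus_j\tilde{\mathcal H}_{x_j}$. The vectors $\mathsf u,\tilde{\mathsf u}$ of the $j$-th summand are mapped exactly to $u_j,\tilde u_j$.

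Symmetries (S1) and (S2) remove all cross terms from the following conditional expectation:

$$\mathbb E[\xi(g)'\hat X\tilde\xi(\tilde g,\zeta)\mid Y]=\sum_{i,j}d_i\,g_j(y_i)'\Gamma_{ij}\tilde g_j(y_i).$$

Consequently,

$$\mathbb E[\xi(g)'(X-\hat X)\tilde\xi(\tilde g,\zeta)]\to\langle g,E_{\mathbf x}(f)(\tilde g,\zeta)\rangle .$$

Choose finite orthonormal families of such test functions in the two spaces. Let $\Xi,\tilde\Xi$ have the corresponding random vectors as columns. Their operator norms are bounded and tend to $1$. By convexity,

$$\big\|\mathbb E[\Xi'(X-\hat X)\tilde\Xi]\big\|_\Phi\le\mathbb E\big[\|\Xi\|_{op}\|\tilde\Xi\|_{op}\|X-\hat X\|_\Phi\big]=\mathbb E\|X-\hat X\|_\Phi+o(1).$$

The left side tends to the norm of the corresponding compression of $E_{\mathbf x}(f)$. The test functions are dense, so the supremum over families is $\|E_{\mathbf x}(f)\|_\Phi$. ∎

### 4.3 Deterministic formula for the asymptotic loss

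Let $N(E,\tau)$ count the singular values of $E$ greater than $\tau$, and let $n_-$ count negative eigenvalues. The next lemma is the inertia form of the finite-rank determinant reduction used in [2].

**Lemma 5. Counting singular values.** Let $E=U\Lambda\tilde U^*-D$, where $\Lambda$ is a positive diagonal $r\times r$ matrix. Suppose $\tau>0$ exceeds the essential norm of $D$ and is not a singular value of $D$. Put

$$H=\begin{pmatrix}-\tau U^*(\tau^2-DD^*)^{-1}U&\Lambda^{-1}+T\\ \Lambda^{-1}+T^*&-\tau\tilde U^*(\tau^2-D^*D)^{-1}\tilde U\end{pmatrix},\qquad T=U^*D(\tau^2-D^*D)^{-1}\tilde U .$$

Then $N(E,\tau)=N(D,\tau)+n_-(H)-r$. Moreover, $H$ is singular exactly when $\tau$ is a singular value of $E$.

*Proof.* Let $\mathcal D,\mathcal E,J$ be the symmetric dilations of $D,E,\Lambda$, and let $W=U\oplus\tilde U$. Taking its two Schur complements shows that

$$\begin{pmatrix}\tau+\mathcal D&W\\W^*&J^{-1}\end{pmatrix}$$

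is congruent both to $(\tau-\mathcal E)\oplus J^{-1}$ and to $(\tau+\mathcal D)\oplus H$. Compare negative indices and kernels, using $n_-(J^{-1})=r$. ∎

**Lemma 6. Limit of the error singular values.** Let $f$ be bounded, and continuous on $[0,\beta_+]$ with $|f|\le\tau_0$ there. Let $\hat X=\sum_id_iv_i\tilde v_i'$, and suppose that almost surely:

1. $d_j\to f(y(x_j))$ for $j\le r_+$;
2. $\max_{i:\,y_i\le\beta_+}|d_i-f(y_i)|\to0$;
3. $\limsup\max_{i>r_+}|d_i|\le\tau_0$.

Then for each fixed $k$, almost surely,

$$\max\{\tau_0,\sigma_k(X-\hat X)\}\to\max\{\tau_0,\sigma_k(E_{\mathbf x}(f))\}.$$

*Proof.* Take $\tau>\tau_0$ that is not a singular value of $E_{\mathbf x}(f)$ or of $D=\bigoplus_jD_{x_j}(f)$. This excludes finitely many values. Eventually $N(\hat X,\tau)=N(D,\tau)$.

Apart from $\Lambda^{-1}$ and the terms in $\Pi\tilde u_j$, the matrix $H$ for $X-\hat X$ consists of sums of entries of $h_{ij}h_{il}'$. Their coefficients are $\tau/(\tau^2-d_i^2)$ or $d_i/(\tau^2-d_i^2)$, which are eventually bounded. Indices $i>r_+$ with $y_i>\beta_+$ contribute $o(1)$, because these $y_i$ tend to $\beta_+$, where no $M_{x_j}$ has an atom.

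By Lemma 3, $H$ converges to the invertible matrix associated with $E_{\mathbf x}(f)$. Lemma 5 now gives $N(X-\hat X,\tau)=N(E_{\mathbf x}(f),\tau)$ eventually. ∎

**Proof of Theorem 1.** Apply Lemma 4 to estimators whose worst-case risk is within $1/n$ of $R_n$. This gives a bounded $f$ with $\|E_{\mathbf x}(f)\|_\Phi\le\liminf R_n$. For (a), it suffices to show that whenever $\|E_{\mathbf x}(f)\|_\Phi$ is finite, continuous shrinkers attain values arbitrarily close to it.

*Suppose $\Phi_\infty=\infty$.* By (3), $\|f\|_\mu=0$. By (4) and Ky Fan dominance, replacing each outlier value of $f$ by its absolute value does not increase the norm. Choose a bounded conservative shrinker with these values. Its error eventually has rank at most $2r$, so Lemma 6 with $\tau_0=0$ gives almost sure convergence of the loss. The tail bound in Lemma 1 gives convergence in mean, since the loss is at most a constant times $r+m\mathbf 1\{y_{r+1}>\beta_++\varepsilon\}$.

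In the minimum in (b), we may take $\eta_j=0$ when $x_j\le\beta^{1/4}$. By convexity and symmetry, we may also take $\eta_j=\eta_l$ when $x_j=x_l$. Every such choice comes from a function $f$, which proves (b).

*Suppose $\Phi_\infty<\infty$.* Choose bounded continuous $f_\ell\to f$ in $\mu$-measure, with the same outlier values and with $|f_\ell|\le\|f\|_\mu$ on $[0,\beta_+]$. For $\tau>\|f\|_\mu$ outside a finite set, the matrices $H$ of Lemma 5 converge to an invertible limit by dominated convergence. With (3), this gives $\sigma_k(E_{\mathbf x}(f_\ell))\to\sigma_k(E_{\mathbf x}(f))$ for each $k$.

Fix $\varepsilon>0$ and a large $\ell$. Apply Lemma 6 with $\tau_0=\|f\|_\mu$ for $k\le2r+1$. By (3), almost surely for all large $n$,

$$\sigma_k(X-\hat X_{f_\ell})\le\sigma_k(E_{\mathbf x}(f))+\varepsilon\quad\text{for every }k .$$

The loss is bounded, and is eventually at most $\|E_{\mathbf x}(f)\|_\Phi+\varepsilon\Phi_\infty$. This completes (a).

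*Part (c).* By Lemma 6, a conservative shrinker has asymptotic loss at least $\rho_0(x)\Phi(1,\dots,1)$, with $r$ ones. Theorem 2 below, which does not use (c), gives $\mathcal R_\Phi\le\Phi_\infty\rho^*(x)$ with $\rho^*(x)<\rho_0(x)$. The first bound exceeds the second for large $r$. ∎

## 5 Finding Optimal Shrinkers Analytically: Operator Norm Loss

Write $\delta=1-\beta$. For $w\ge z=y(x)$, define

$$G(x,w)=\frac{w(\omega+\delta)-|\omega-\delta|\sqrt{w^2-z^2}}{2z^2}+\frac\beta2\int\frac{w+\sqrt{w^2-y^2}}{z^2-y^2}\,d\mu(y),$$

and let $\rho^*(x)=\min_{w\ge z}G(x,w)$.

If $w=z\cosh t$, then $G(x,w)$ is the smaller of the values at $\pm t$ of

$$\frac1{2z}\Big\{\omega e^t+\delta e^{-t}+\int\Big(\cosh t+\sqrt{\sinh^2t+1-y^2/z^2}\Big)d\nu_x\Big\}. \tag{5}$$

This function is strictly convex and coercive in $t$, and jointly continuous in $(x,t)$. So the minimizer $w(x)$ is unique, and $w(x)$ and $\rho^*(x)$ are continuous.

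We have $w(x)>\beta_+$ unless $x=\beta=1$. Indeed, $z>\beta_+$ unless $x=\beta^{1/4}$, and in that case the derivative of (5) at $t=0$ is $-\delta/(2z)$.

For a function $\psi$ with $\|\psi\|_\mu<1$, put

$$P=\int\frac{d\nu_x}{1-\psi^2},\qquad Q=\int\frac{(y/z)\,\psi}{1-\psi^2}\,d\nu_x,\qquad \Psi_x(\psi)=\frac{\sqrt{(P+\omega)(P+\delta)}-Q}{z}.$$

Finally, let

$$\psi_w(y)=\frac{y}{w+\sqrt{w^2-y^2}} .$$

**Definition 2. The shrinker tuned to $\bar x>0$.** Let $\rho=\rho^*(\bar x)$ and $\psi=\psi_{w(\bar x)}$. On $[0,\beta_+]$, set $f_{\bar x}=\rho\psi$. For $y>\beta_+$, set $f_{\bar x}(y)=\rho\psi(\beta_+)$ if $\bar x\le\beta^{1/4}$, and otherwise set

$$f_{\bar x}(y)=\rho\,\frac{P+\omega}{\rho z+Q},\qquad\text{evaluated at }x=\min\{x(y),\bar x\}. \tag{6}$$

**Theorem 2. Optimal operator norm loss.** For every rank and every $\mathbf x$,

$$\mathcal R_{op}(\mathbf x)=\rho^*(x_1)<\rho_0(x_1).$$

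The shrinker $f_{\bar x}$ attains $\rho^*(\bar x)$ at every $\mathbf x$ with $x_1\le\bar x$. In particular, $f_{x_1}$ is optimal.

For $\beta=1$ and $x\le1$, (5) is even in $t$. Hence $w(x)=x+1/x$ and

$$\rho^*(x)=\frac x2+\frac1{2\pi}\int_0^2\sqrt{\frac{4-y^2}{(x+1/x)^2-y^2}}\,dy,\qquad \rho^*(1)=\frac12+\frac1\pi .$$

The proof has three steps: we eliminate the outlier value, optimize on the bulk, and control the weaker signal components. The first step is a one-entry norm completion problem of the type solved by Parrott [15]. We verify the solution directly.

**Lemma 7. The outlier value.** Let $\rho>0$, and let $f=\rho\psi$ on the bulk with $\|\psi\|_\mu<1$. If $\|E_x(f)\|_{op}\le\rho$, then $\Psi_x(\psi)\le\rho$. The converse holds if $\omega=0$, or if $f(z)=\rho(P+\omega)/(\rho z+Q)$.

*Proof.* Put $A=P+\omega$, $B=P+\delta$ and $C=\rho z+Q$. Since $C>-P\ge-\sqrt{AB}$, the condition $\Psi_x(\psi)\le\rho$ is equivalent to $C^2\ge AB$, and it implies $C>0$.

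Restrict $E_x(f)$ to the orthogonal complement of the atom in $\tilde{\mathcal H}_x$. Form the matrix $H$ of this restriction at $\tau=\rho$, and multiply it on both sides by $\operatorname{diag}(\sqrt{\rho\lambda},\sqrt{\rho\tilde\lambda})$. The result is

$$\begin{pmatrix}-A&C\\C&-B\end{pmatrix}.$$

By Lemma 5, the restriction has norm at most $\rho$ exactly when $C^2\ge AB$. This proves the first assertion, and the converse for $\omega=0$.

Now let $\omega>0$, $C^2\ge AB$ and $f(z)=\rho\theta$, where $\theta=A/C$. Assume first that $\theta\ne1$, and put $\kappa=\omega/(1-\theta^2)$. The rescaled matrix for the full operator is

$$H=\begin{pmatrix}-P-\kappa&C+\kappa\theta\\C+\kappa\theta&-B-\kappa\end{pmatrix}.$$

Expanding gives $\det H=PB-C^2+\kappa(B-A)$, and therefore

$$(1-\theta^2)\det H=-\frac{(C^2-AB)(C^2-PA)}{C^2}\le0 .$$

If $\theta<1$, then $N(D_x(f),\rho)=0$. Also $n_-(H)=1$, because $H$ has a negative diagonal and $\det H\le0$.

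If $\theta>1$, then $N(D_x(f),\rho)=1$. Here $\theta^2-1\le A/B-1\le\omega/B$, so $-\kappa\ge B\ge P$. Thus $H$ has nonnegative diagonal and determinant, and $n_-(H)=0$.

In both cases Lemma 5 gives $N(E_x(f),\rho)=0$. If $\theta=1$, increase $\rho$ slightly with $\psi$ fixed and pass to the limit. ∎

**Lemma 8. The bulk values.** If $\|\psi\|_\mu<1$, then $\Psi_x(\psi)\ge\rho^*(x)$. If $w\ge y(x)$ and $w>\beta_+$, then $\Psi_x(\psi_w)\le G(x,w)$. Finally, $\rho^*(x)<\Psi_x(0)=\rho_0(x)$.

*Proof.* Since $2\sqrt{AB}=\min_t(Ae^t+Be^{-t})$,

$$\Psi_x(\psi)=\min_t\frac1z\Big\{\frac{\omega e^t+\delta e^{-t}}2+\int\frac{\cosh t-(y/z)\psi}{1-\psi^2}\,d\nu_x\Big\}. \tag{7}$$

For $0\le q<h$, let $m_0=(h+\sqrt{h^2-q^2})/2$. Then

$$h-q\psi-m_0(1-\psi^2)=m_0\Big(\psi-\frac q{2m_0}\Big)^2 .$$

Take $h=\cosh t$ and $q=y/z$. The integrand in (7) is at least $m_0$, with equality exactly at $\psi=\psi_w(y)$, where $w=z\cosh t$. Substituting $m_0$ into (7) gives (5), which proves the first two claims.

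For $\psi=0$ the inequality is strict at almost every $y$, and (2) gives $\Psi_x(0)=x\tilde s=\rho_0(x)$. ∎

All components of the signal share one bulk function. It remains to show that the function chosen for the largest component also serves the others.

**Lemma 9. Weaker components are no harder.** If $w\ge y(\bar x)$ and $w>\beta_+$, then $\Psi_x(\psi_w)\le G(\bar x,w)$ for all $0<x\le\bar x$.

*Proof.* Write $\psi=\psi_w$ and $dk=\beta\,d\mu/(1-\psi^2)$.

*Step 1: $x\le\beta^{1/4}$.* Here $\omega=0$, and the expression minimized in (7) equals

$$\frac{\delta e^{-t}}{2z}+\frac12\int\Big(\frac{\cosh t-\psi}{z-y}+\frac{\cosh t+\psi}{z+y}\Big)dk .$$

This decreases in $z$, and $z$ decreases in $x$. So $\Psi_x(\psi)$ is nondecreasing on $(0,\beta^{1/4}]$. With Lemma 8, this settles the case $\bar x\le\beta^{1/4}$ and reduces the other cases to $\beta^{1/4}\le x\le\bar x$.

*Step 2: $\beta^{1/4}\le x\le\bar x\le1$.* For any $x\ge\beta^{1/4}$ we have $\omega+\delta+2(\lambda-\omega)=z^2$ and $\omega-\delta=z^2(x^2-1)/(x^2+1)$. Hence, by (2),

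$$2G(x,w)=w-\frac{|x^2-1|}{x^2+1}\sqrt{w^2-z^2}-\beta\int\frac{w-\sqrt{w^2-y^2}}{z^2-y^2}\,d\mu .$$

Both subtracted terms decrease in $x$ on $[\beta^{1/4},\bar x]$. So $\Psi_x(\psi)\le G(x,w)\le G(\bar x,w)$.

*Step 3: $\bar x>1$.* We show that $\Psi_x(\psi)$, which is continuous in $x$, is nondecreasing on $(\beta^{1/4},\bar x]$. Use $v=z^2$ as the variable, and put $e=z\int\psi^2(v-y^2)^{-1}dk$. By (2),

$$\frac{P+\omega}z=\frac\lambda z+e,\qquad \frac{P+\delta}z=\frac\lambda{x^2z}+e .$$

The numbers $\lambda/z$ and $\lambda/(x^2z)$ have sum $z$ and product $\rho_0^2=\lambda/\tilde\lambda$. Therefore

$$\Psi_x=V-\int\frac{y\psi}{v-y^2}\,dk,\qquad V=\sqrt{\rho_0^2+ze+e^2}\ \ge\ \rho_0+e .$$

Differentiating,

$$2V\frac{d\Psi_x}{dv}=\frac{d\rho_0^2}{dv}+\int\frac{2Vy\psi-y^2\psi^2-e\psi^2(v+y^2)/z}{(v-y^2)^2}\,dk .$$

Since $0\le\psi\le y/w\le y/z$, we have $\psi(v+y^2)/z\le2y$. Together with $V\ge\rho_0+e$, this gives

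$$2V\frac{d\Psi_x}{dv}\ge\frac{d\rho_0^2}{dv}-\int\frac{\psi^2-2\rho_0\psi/y}{1-\psi^2}\cdot\frac{\beta y^2}{(v-y^2)^2}\,d\mu . \tag{8}$$

By (2), $\int\beta y^2(v-y^2)^{-1}d\mu=\beta/x^2$. Also $dv/d(x^2)=1-\beta/x^4$. Writing $b=\sqrt\beta$ and using $x^2\ge b$, we obtain

$$\int\frac{\beta y^2\,d\mu}{(v-y^2)^2}=\frac\beta{x^4-\beta},\qquad \frac{d\rho_0^2}{dv}=\frac{(1-\beta)x^4}{(x^2+1)^2(x^4-\beta)}\ge\frac{1-b}{1+b}\cdot\frac\beta{x^4-\beta}.$$

So (8) is nonnegative provided the first factor in its integrand is at most $(1-b)/(1+b)$. Since $\rho_0\ge\sqrt b\ge b$ and $y\le1+b$, it suffices that

$$2\psi(\psi-b)\le1-b. \tag{9}$$

Now $w^2\ge y(1)^2=(1+b)^2+(1-b)^2$. Hence $w+\sqrt{w^2-y^2}\ge2$ on the bulk, and $0\le\psi\le(1+b)/2$. The left side of (9) is convex in $\psi$, and (9) holds at both ends of this interval.

Thus $\Psi_x(\psi)\le\Psi_{\bar x}(\psi)\le G(\bar x,w)$. ∎

**Proof of Theorem 2.** Suppose $\|E_{\mathbf x}(f)\|_{op}<\rho$. By (3), $\|f/\rho\|_\mu<1$, so Lemmas 7 and 8 give $\rho^*(x_1)\le\rho$. By Theorem 1(a), $\mathcal R_{op}(\mathbf x)\ge\rho^*(x_1)$.

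Conversely, Lemmas 9 and 7 give

$$\|E_x(f_{\bar x})\|_{op}\le\rho^*(\bar x)\qquad\text{for all }x\le\bar x. \tag{10}$$

In the exceptional case $\bar x=\beta=1$, apply these lemmas with $w>2$ and $\rho=G(1,w)$, and let $w\downarrow2$. The shrinkers converge uniformly, so (10) persists.

In (6) we have $C\ge\sqrt{AB}$ and $P\ge\beta$, so $A/C\le\sqrt{A/B}\le\sqrt{1+\omega/\beta}$. Hence, for every $\bar x$ and $y$,

$$0\le f_{\bar x}(y)\le\rho^*(\bar x)\sqrt{1+\omega(x(y))/\beta}. \tag{11}$$

The right side tends to $\rho^*(\bar x)$ as $y\downarrow\beta_+$. Lemma 6 therefore applies with $\tau_0=\rho^*(\bar x)$, and (10) gives the almost sure bound on the loss. The shrinker is bounded, so the bound also holds for the risk. Finally, $\rho^*<\rho_0$ by Lemma 8. ∎

## 6 Schatten and Ky Fan Norm Losses

### 6.1 Schatten norms

For $1\le p<\infty$, let $\eta_p(x)$ minimize the Schatten norm $\|\Delta(\eta,x)\|_p$. This is the shrinker of [8]. The minimizer is unique by strict convexity for $p>1$, and (4) gives $\eta_1(x)=x(c\tilde c-s\tilde s)_+$. Hence $\eta_p$ is continuous. It vanishes for $x\le\beta^{1/4}$ and satisfies $0\le\eta_p(x)\le2x$.

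**Corollary 1.** Put $d_i=\eta_p(x(y_i))$ if $y_i>1+\sqrt{m/n}+n^{-1/3}$, and $d_i=0$ otherwise. The estimator $\sum_id_iv_i\tilde v_i'$ is optimal for Schatten-$p$ loss at every $\mathbf x$, and

$$\mathcal R_p(\mathbf x)^p=\sum_j\|\Delta(\eta_p(x_j),x_j)\|_p^p .$$

*Proof.* The formula is Theorem 1(b). By Lemma 1, the estimator has rank at most $r$ except with probability $e^{-n^{1/3}/2}$. Lemma 6 with $\tau_0=0$ gives almost sure convergence of the loss. The same tail bound, with $d_i\le2y_1$, gives uniform integrability. ∎

**Proposition 1. Square matrices.** Let $\beta=1$, $x>1$ and $1<p<\infty$. Let $t>0$ be the unique solution of $\cosh t/\sinh(pt)=\sqrt{x^2-1}$. Then

$$\eta_p(x)=\Big(x-\frac1x\Big)\frac{\cosh^2((p-1)t)}{\cosh^2t}.$$

*Proof.* The ratio $\cosh t/\sinh(pt)$ decreases from $\infty$ to $0$, so $t$ is well defined. Here $c^2=\tilde c^2=1-x^{-2}$. At the stated value of $\eta$, the matrix $\Delta$ is a positive multiple of

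$$\begin{pmatrix}\sinh((2-p)t)&\cosh t\\ \cosh t&\sinh(pt)\end{pmatrix}=\tfrac12\big(e^tk_+k_+'-e^{-t}k_-k_-'\big),$$

where $k_+=(e^{-q},e^q)'$, $k_-=(e^q,-e^{-q})'$ and $q=(p-1)t/2$. These vectors are orthogonal and have equal length. The derivative of $\|\Delta\|_p^p$ in $\eta$ is therefore proportional to $e^{(p-1)t-2q}-e^{-(p-1)t+2q}=0$. Convexity completes the proof. ∎

### 6.2 Ky Fan norms

Theorem 1 gives the optimal risk for every Ky Fan norm. In two regimes it can be evaluated explicitly.

**Proposition 2.**

(a) If $k\ge2r$, then $\mathcal R_{(k)}(\mathbf x)=\sum_j\|\Delta(\eta_1(x_j),x_j)\|_*$, and the nuclear norm shrinker is optimal.

(b) If $k\le r$ and $x_1=\dots=x_k$, then $\mathcal R_{(k)}(\mathbf x)=k\rho^*(x_1)$, and $f_{x_1}$ is optimal.

*Proof.* For (b), $E_{\mathbf x}(f)$ has $k$ blocks of norm at least $\rho^*(x_1)$. The upper bound follows from $\|\cdot\|_{(k)}\le k\|\cdot\|_{op}$.

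For (a), the upper bound follows from $\|\cdot\|_{(k)}\le\|\cdot\|_*$ and Corollary 1. For the lower bound, it suffices to prove $\|E_x(f)\|_{(2)}\ge\min_\eta\|\Delta(\eta,x)\|_*$. By (4), this minimum is $x(c\tilde s+s\tilde c)$ if $c\tilde c\ge s\tilde s$, and $x$ otherwise. We use the bound $\|E\|_{(2)}\ge\langle T,E\rangle$, valid whenever $\|T\|_{op}\le1$ and $\|T\|_*\le2$.

Write $\mathsf u=ce+sg$ and $\tilde{\mathsf u}=\tilde c\tilde e+\tilde s\tilde g$. Here $e,\tilde e$ are the unit vectors of the atom, and $g,\tilde g$ are unit vectors orthogonal to it. Let $D=D_x(f)$.

If $c\tilde c\ge s\tilde s$, take $T=e\otimes\tilde g+g\otimes\tilde e$. Then $\langle T,D\rangle=0$, so $\langle T,E_x(f)\rangle=x(c\tilde s+s\tilde c)$.

Otherwise let $\gamma=c\tilde c/(s\tilde s)<1$. Since $\mu$ has no atoms, there are unit vectors $h\perp e,g$ and $\tilde h\perp\tilde e,\tilde g$ with $\langle h,D\tilde h\rangle\ge\|f\|_\mu-\varepsilon$. Take

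$$T=\mathsf u\otimes\tilde{\mathsf u}-\gamma\,(se-cg)\otimes(\tilde s\tilde e-\tilde c\tilde g)-(1-\gamma)\,h\otimes\tilde h ,$$

omitting the middle term if there is no atom. Its singular values are $1,\gamma,1-\gamma$. The outlier value of $f$ cancels, leaving

$$\langle T,D\rangle=(1-\gamma)\big[(s\tilde s+c\tilde c)\langle g,D\tilde g\rangle-\langle h,D\tilde h\rangle\big]\le\varepsilon .$$

Hence $\langle T,E_x(f)\rangle\ge x-\varepsilon$. ∎

For $k\ge2$, the uniform optimality found in [8] has no Ky Fan analogue, even among conservative shrinkers. At a rank-one signal $x>\beta^{1/4}$, the unique best outlier value is $\eta_1(x)$. At $k$ copies of $x$, it minimizes $\|\Delta(\eta,x)\|_{op}$. By [9], that minimum is the norm $x\tilde s$ of the second column. Equality forces the columns to be orthogonal, so $\eta=x\tilde c/c>\eta_1(x)$. No single shrinker takes both values.

## 7 Extensions: Unknown Signal Strength

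The optimal operator norm shrinker depends on the signal only through $x_1$, which can be estimated from the threshold upward. A similar dependence on the top eigenvalue occurs for condition number loss in covariance estimation [7].

**Theorem 3. Adaptation.**

(a) Let $\hat x=x(y_1)$. The estimator $\hat X_{f_{\hat x}}$, which uses neither $r$ nor $\mathbf x$, attains $\rho^*(\max\{x_1,\beta^{1/4}\})$ in operator norm. It is therefore optimal whenever $x_1\ge\beta^{1/4}$.

(b) Let $0<x<\beta^{1/4}$. If $\mathbb E\|\hat X\|_{op}\to0$ when $X=0$, then the worst-case risk of $\hat X$ on $\mathcal X_n(x)$ has lower limit at least $x>\rho^*(x)$. So no estimator is optimal at both signals.

*Proof.* (a) By Lemma 1, $\hat x\to\bar x=\max\{x_1,\beta^{1/4}\}$. Apply Lemma 6 with $f=f_{\bar x}$ and $\tau_0=\rho^*(\bar x)$. Its first two conditions follow from the continuity of $\rho^*$, $w$ and (6), and the third follows from (11). Now use (10). Bound (11) also gives $\|\hat X\|_{op}\le\sqrt{1+y_1^2/\beta}$, and hence uniform integrability.

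(b) We use the second moment method, as in [11]. Let $L$ be the likelihood ratio of the rank-one Haar model to pure noise. With $(u^\circ,\tilde u^\circ)$ an independent copy of $(u,\tilde u)$,

$$\mathbb E_0L^2=\mathbb E\exp\big(nx^2\langle u,u^\circ\rangle\langle\tilde u,\tilde u^\circ\rangle\big)\le(1-nx^4/m)^{-1/2}$$

for large $n$. The inequality holds because the two inner products are independent and symmetric, with even moments bounded by those of $N(0,1/m)$ and $N(0,1/n)$.

The right side stays bounded, since $x^4<\beta$. By Cauchy–Schwarz, $\|\hat X\|_{op}\to0$ in probability under the Haar model as well. The loss therefore tends to $x$ in probability. ∎

## 8 Conclusion

For every unitarily invariant norm, a scalar shrinker suited to the signal comes arbitrarily close to the best possible estimator. Whether it may always discard the bulk is decided by $\Phi_\infty$. For Schatten norms with $p<\infty$ it may, and one rule is optimal at all signals. For the operator norm it may not, and the optimal loss is $\rho^*(x_1)$ in place of (1).

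Our lower bound uses convexity of the loss and Gaussian noise. It does not cover the nonconvex losses allowed in [8], such as Schatten quasi-norms. For non-Gaussian noise, entrywise preprocessing can outperform singular value shrinkage [12]. For Ky Fan norms outside the two regimes of Proposition 2, we have the convex program of Theorem 1 but no closed form.
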